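# Uniqueness of the bulk for symmetric quantum liquids in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the boundary determines the bulk for quantum liquids of zero correlation length, in every spatial dimension and with any compact on-site symmetry. A liquid is a pure state that can be grown exactly by local channels. Every pure state obeying the entanglement bootstrap axioms is a liquid. We first show that two liquids which agree on a single ball of bounded radius are related by a symmetric finite-depth circuit on all of space. It follows that two liquids are in the same phase exactly when a transparent domain wall joins them, and that a bounded collar of any boundary, gapped or gapless, fixes the bulk phase. We then show that two entanglement bootstrap states are in the same phase whenever their boundary algebras are isomorphic with bounded spread. No stacking with invertible states is needed. The proofs use no anyons or higher categories. They rest on a self-similar version of Kirby's torus trick.

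## 1 Introduction

A topological phase is an equivalence class of states under local circuits acting on all of space. Yet phases are usually identified from a small part of the system, such as a disk or an edge. This practice presupposes that a circuit on the whole system can be built from agreement on the part.

**Bulk-boundary correspondence and uniqueness of the bulk.** Kong, Wen and Zheng argued that in every dimension the bulk is the center of its boundary [2, 3]. Their key assumption is the *unique-bulk hypothesis*: a boundary phase belongs to only one bulk phase. A sharper proposal, underlying topological holography, is that the algebra of local boundary operators already determines the bulk [4].

There are microscopic results in this direction. Ma, Yue and Lan formulated the center relation with operator algebras for Q-system models in one spatial dimension [1]. Jones, Naaijkens, Penneys and Wallick defined boundary algebras, showed that those of Levin–Wen models are fusion spin chains, and recovered the anyons from them [5]. Boundary algebras of cellular automata and invertible states are studied in [6, 7]. Here we ask whether the boundary determines the bulk *state*, up to a circuit, with no model assumed.

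**States with exact local recovery.** The entanglement bootstrap [8, 9] provides a setting for this question. In two dimensions, Kim and Ranard mapped bootstrap states with gappable boundary to string-nets [10]. Kim, Kitaev and Ranard introduced a circuit-invariant recovery axiom [11]. Kim, Kitaev, Moses and Ranard used it to argue that anyons determine a two-dimensional phase up to an invertible state [12]. Our definition of a liquid is a $d$-dimensional variant of that axiom.

The classifications in [10, 12] pass through the category of excitations. We bypass it. Our main tool, the torus trick [13], was brought to lattice systems by Hastings [14] and to the entanglement bootstrap by Shi, Huang and McGreevy [15]. Those works use it to build a new system from a patch. Our additional step is to reach the immersed system from the original one by a circuit, and to refine it indefinitely within a bounded light cone.

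**Summary of results.** The terms below are defined in Sections 2 and 5. The letter $C$ denotes constants depending only on the dimension $d$.

**Theorem 1.1 (One ball determines the phase).** *If two $r$-liquids on $\mathbb R^d$ agree on one ball of radius $Cr$, then a symmetric circuit of range $Cr$ carries one to the other.*

Translation invariance is not assumed. Call a liquid a *transparent wall* between $\omega_1$ and $\omega_2$ if it agrees with $\omega_1$ for $x_d\ll0$ and with $\omega_2$ for $x_d\gg0$.

**Theorem 1.2 (Unique bulk).** *Two liquids are in the same phase if and only if there is a transparent wall between them. Two liquids with equivalent boundaries are in the same phase.*

The final theorem uses neither a collar of the bulk nor a boundary state.

**Theorem 1.3 (Bulk-boundary correspondence).** *If two bootstrap states on $\mathbb Z^d$ have isomorphic boundary algebras, then they are in the same phase.*

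To our knowledge these results are new for $d\ge3$. We claim no priority for $d\le2$, where the works above are close. The recovery axiom is exact, so it is not expected to cover two-dimensional chiral phases or fractons. The symmetry imposed on the bulk is an on-site group. We do not construct a higher-categorical center.

**Organization.** Section 2 defines phases and liquids. Section 3 places a liquid on an immersed region with holes. Section 4 proves Theorems 1.1 and 1.2, and shows that every liquid is a fixed point of coarse-graining. Section 5 constructs the boundary algebra, and Section 6 proves Theorem 1.3.

## 2 Preliminaries

| Notation | Meaning | Reference |
|---|---|---|
| $\mathcal A(X)$, $\omega_X$ | Observables in $X$, restricted state | Section 2.1 |
| $X^{+c}$ | The $c$-neighborhood of $X$ | |
| $K\subset K'$ | Fronts | Definition 2.3 |
| $M_t$ | Space with holes of radius $t$ | Section 3.2 |
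| $H_-$, $H_+$ | The two sides of a cut | Section 5.2 |
| $\mathfrak B$ | The boundary algebra | Definition 5.3 |

### 2.1 Circuits and phases

Fix $d\ge1$ and a compact group $G$, possibly trivial. A *spin system* is a locally finite family of sites in $\mathbb R^d$, each carrying a finite-dimensional unitary representation of $G$. We write $\mathcal A(X)$ for the quasi-local algebra of the sites in $X$. Two states *agree on* $X$ if they have the same sites there and the same restriction to $\mathcal A(X)$.

**Definition 2.1.** A *gate* is an equivariant partial isometry $v$ from finitely many sites to finitely many new sites, which replace them. It may be applied to a state $\psi$ when $\psi(v^*v)=1$.

A *circuit* is a locally finite, partially ordered family of gates. It has *range* $\rho$ if every chain of gates, each using an output of the previous one, has diameter at most $\rho$. States related by a circuit of finite range are *in the same phase*.

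Taking adjoints reverses a circuit, and ranges add under composition.

**Remark 2.2.** This is the usual notion of a symmetric finite-depth circuit with ancillas [18]. Give each site an extra invariant level meaning "empty". A gate then extends to the symmetric unitary $v+v^*+1-v^*v-vv^*$.

Next color the cubes of side $5\rho$ with $2^d$ colors, so that cubes of equal color do not touch. For each color in turn, and each cube of that color, perform all remaining gates in the causal past of the cube. This gives $2^d$ layers of unitaries of diameter $C\rho$.

Ancillas are finite at each point but need not be uniformly bounded. Remark 4.3 bounds their growth.

### 2.2 Liquids

**Definition 2.3.** Let $n$ be a unit vector and $\pi$ the projection onto $n^\perp$. A *front* with direction $n$ is a set $\{x:n\cdot x<\beta(\pi x)\}$, where $\beta$ is 1-Lipschitz.

A pure $G$-invariant state $\omega$ is an *$r$-liquid* if the following holds. Let $K\subset K'$ be fronts with the same direction $n$ and with $K'\setminus K$ bounded. Put $Z=(K'\setminus K)^{+r}$. Then there is a channel $\Phi$ from the sites of $K\cap Z$ to those of $(K'-rn)\cap Z$ such that
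$$(\Phi\otimes\mathrm{id}_{Z^c})(\omega_{K\cup Z^c})=\omega_{(K'-rn)\cup Z^c}.\tag{2.1}$$

Physically, the state can be grown through any bump at the cost of a layer of thickness $r$.

**Lemma 2.4.** *Let $\omega$ be pure, let $Z$ be bounded, and let $\Theta,\Theta'$ be linear maps on the operators of $Z$. Suppose that $(\Theta\otimes\mathrm{id})\omega=(\Theta'\otimes\mathrm{id})\omega$. Then the same identity holds for every state $\sigma$, on $Z$ and any further systems, with $\sigma_Z=\omega_Z$.*

*Proof.* The GNS space of $\omega$ is $\mathcal H_Z\otimes\mathcal H'$, and $\mathcal A(Z^c)$ acts irreducibly on $\mathcal H'$. So the hypothesis says that $\Theta=\Theta'$ on all operators on the support of $\omega_Z$. The state $\sigma$ is supported there. ∎

In particular, $\Phi$ can be chosen to depend only on $K$, $K'$ and $\omega_Z$. Averaging over $G$ makes it covariant. We always make these choices.

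**Lemma 2.5.** *A circuit of range $\rho$ carries an $r$-liquid to an $(r+4\rho)$-liquid.*

*Proof.* Let $\Phi$ be the recovery channel for $K-2\rho n\subset K'-2\rho n$, acting in the set $Z_0$. Write the circuit as $U_{\rm in}U_{\rm out}$, where $U_{\rm in}$ consists of the gates meeting $Z_0$ and their causal future. The same $\Phi$ works for $U_{\rm out}\omega$.

Using only sites in $K$, undo the gates of $U_{\rm in}$ in the future of $K-2\rho n$. Apply $\Phi$. Then redo the gates needed for the sites in $K'-(r+4\rho)n$. All of this takes place in $(K'\setminus K)^{+(r+4\rho)}$. ∎

### 2.3 Toolkit

We use two standard facts: purifications of the same state differ by a partial isometry, and covariant channels have equivariant isometric dilations. We also use the following results.

**(T1) Clustering** [19, Theorem 2.6.10]. Let $\omega$ be pure, $X$ bounded and $Y_R=\{|x|>R\}$. Then $\|\omega_{X\cup Y_R}-\omega_X\otimes\omega_{Y_R}\|\to0$ as $R\to\infty$.

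**(T2) Markov states** [20]. We have $I(X:Y|B)=0$ if and only if a channel $B\to XB$ recovers $\sigma_{XBY}$ from $\sigma_{BY}$. In that case
$$\mathcal H_B=\bigoplus_i\mathcal H_{B_i'}\otimes\mathcal H_{B_i''},\qquad \sigma=\bigoplus_i w_i\,\sigma_{XB_i'}\otimes\sigma_{B_i''Y}.$$
Consequently the support projections satisfy $P_{XBY}=P_{XB}P_{BY}$.

**(T3) The h-principle** [21]. Let $M$ and $W$ be manifolds of equal dimension, where $M$ has no compact component. The differential is a weak homotopy equivalence from the immersions $M\to W$ to the fiberwise invertible bundle maps $TM\to TW$.

## 3 Liquids on immersed regions

Throughout this section $\omega$ is a liquid, rescaled so that $r=1$.

### 3.1 Moving a hypersurface

Let $F:Y\to\mathbb R^d$ be an immersion of a $d$-manifold. Give $Y$ the pulled-back flat metric, and put a copy of each site $x$ at every point of $F^{-1}(x)$. A *ball* in $Y$ is a set that $F$ maps diffeomorphically onto a Euclidean ball. On a ball it makes sense for a state to agree with $\omega$.

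A compact cooriented hypersurface $\Sigma\subset Y$ is *$T$-flat* if each of its points is the center of a ball of radius $T$, and the normal exponential map embeds $\Sigma\times(-T,T)$. Let $s$ be the signed distance to $\Sigma$ on this tube.

**Lemma 3.1 (Advancing).** *There are integers $q,\ell,T_0$, depending only on $d$, with the following property. For every $T_0$-flat $\Sigma$ there is a channel from the sites of $\{s<0\}$ to those of $\{s<1\}$. It consists of $q$ layers of channels acting in balls of radius $\ell$ centered on $\Sigma$. If $\sigma$ agrees with $\omega$ on these balls, it sends*
$$\sigma_{\{s<0\}\cup E}\longmapsto\sigma_{\{s<1\}\cup E},$$
*where $E$ comprises all systems outside $\{|s|<\ell\}$.*

*Proof.* Choose a maximal $R$-separated subset of $\Sigma$. Color it so that points of equal color are at least $100R$ apart. If $T_0\gg R$, then $\Sigma$ is nearly planar at this scale, and the number $q$ of colors can be chosen to depend only on $d$. Take $R=4q+2$ and $\ell=5R$.

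Let $b_i$ be the maximum of the functions $(R-\tfrac12\operatorname{dist}(\cdot,x))_+$ over the chosen points $x$ of color at most $i$, with $b_0=0$. Extend $b_i$ constantly along normals, and set
$$X_i=\{s<b_i-2i\}.$$
Then $X_0=\{s<0\}$. Since $b_q\ge R/2$, we also have $X_q\supset\{s<1\}$.

Near a point $x$ of color $i$, the sets $X_{i-1}$ and $\{s<b_i-2(i-1)\}$ are pieces of fronts $K\subset K'$. Their direction is the normal at $x$, and their Lipschitz constants are at most $3/4$. The corresponding set $Z$ lies in the ball of radius $\ell$ about $x$, and $X_i\subset K'-n$ there.

These balls are disjoint, and $X_i\subset X_{i-1}$ outside the sets $Z$. By Lemma 2.4, the recovery channels followed by partial traces pass from $X_{i-1}$ to $X_i$. ∎

Put $L=T_0+\ell$. A state is *valid* on a region if it agrees with $\omega$ on every ball of radius at most $L$ in that region.

**Lemma 3.2.** *Let $R\ge L$.*

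*(a) A state valid on a ball of radius $R$ agrees with $\omega$ on the concentric ball of radius $R-\ell$.*

*(b) Suppose a state agrees with $\omega$ on a ball of radius $2R$. Then the concentric ball of radius $R$ is uncorrelated with everything outside the larger ball.*

*Proof.* (a) The state agrees with $\omega$ up to radius $T_0$. Advancing round spheres outward reconstructs both states by the same channels.

(b) Advancing spheres inward recovers $\omega$ outside radius $2R$ from $\omega$ outside an arbitrarily large radius, jointly with the inner ball. Channels contract the norm, so (T1) proves the claim for $\omega$. Lemma 2.4 gives the general case. ∎

Lemma 3.1 reconstructs a state that is already known to exist. We also need to create valid states on larger regions.

**Lemma 3.3 (Extension).** *Let $\Sigma$ be $T_1$-flat, where $T_1$ is large in terms of $d$. Let $\sigma$ be valid on $\{s<3\ell\}$. Discard $\{s\ge0\}$ and advance $4\ell$ times. The result is valid on $\{s<4\ell\}$, and no site in $\{s\le-\ell\}$ is touched.*

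*Proof.* Consider a ball $b\subset\{s<4\ell\}$ of radius at most $L$ that meets $\{s>-\ell\}$. The output on $b$ depends only on the input on $\{s<0\}\cap b^{+C}$ and on the channels in $b^{+C}$.

Take a ball of radius $R\gg C^2$ inside $\{s<2\ell\}$, tangent to $\{s=2\ell\}$ on the normal through the center of $b$. This is possible when $T_1\gg R$. The concentric ball of radius $R-\ell$ contains $\{s<0\}\cap b^{+C}$. So the relevant input is that of $\omega$, by Lemma 3.2(a). On this input the layers of Lemma 3.1 reproduce $\omega$ on $b$. ∎

### 3.2 Configurations with holes

Place a hole at each point of $\mathbb Z^d$. From now on, *radius $t$* about a hole means distance $t/100$ in the coordinate $z\in\mathbb R^d$. Put
$$M_t=\{z:\operatorname{dist}(z,\mathbb Z^d)>t/100\}.$$

Let $\mathfrak F$ be a class of immersions $f:M_{1/2}\to\mathbb R^d$ with uniform bounds on $(Df)^{-1}$, $Df$, $D^2f$ and $D^3f$. We use $F=\lambda f$, with $\lambda$ large in terms of these bounds. The spheres of radius between $1$ and $10$ are then as flat as we wish, and $\ell$ is negligible in the coordinate $z$. Iterating Lemmas 3.1 and 3.3 along these spheres gives two operations.

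**(R) Recovery.** Let a state be valid on $M_{1.2}$, and let $2\le t<t'\le9$. The sites between radii $t$ and $t'$ can be recovered from either side. The recovery holds jointly with all systems outside the shell between radii $t-0.1$ and $t'+0.1$. The channel does not depend on the valid state.

**(E) Extension.** A state valid on $M_5$ can be turned into a state valid on $M_1$. This uses one channel per hole, acting within radius $6$.

**Definition 3.4.** A *configuration* over $f\in\mathfrak F$ is a pure invariant state on the sites of $M_1$, together with a finite *reservoir* of sites for each hole. It must be valid on $M_1$, and every hole must be sealed across $(2,9)$.

A hole is *sealed across* $(t,t')$ if its reservoir and the sites within radius $t$ are jointly uncorrelated with everything beyond radius $t'$, including the other reservoirs. The *core* of a hole is its reservoir together with the sites within radius $2$.

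Sealing prevents the discarded systems from forming a hidden topological order of their own.

**Lemma 3.5.**

*(a) In a configuration, each hole is sealed across $(t,t')$ whenever $2\le t$ and $t+1\le t'\le9$.*

*(b) Two states that are valid on $M_{1.2}$ and agree on $M_7$ agree on $M_2$.*

*(c) Suppose $F$ extends over a hole with comparable bounds, and a state is valid throughout radius $10$. Then that hole is sealed across $(7,9)$.*

*Proof.* (a) Use (R) to recover outward from $2$ to $t$ and inward from $9$ to $t'$. Each channel acts on one factor of a product state.

(b) Apply (R) to finitely many holes at a time.

(c) By Lemma 3.2, the hole is sealed across $(t_0,9)$ for some small $t_0$ depending only on the bounds. For large $\lambda$ we can recover outward from $t_0$ to $7$. ∎

Let $A_1$ and $A_2$ be the shells between radii $2,3$ and $3,4$ about a hole. Given two configurations, a *matching* of the hole is a partial isometry between its cores $E$ and $E'$ that carries $\psi_{EA_1}$ to $\psi'_{E'A_1}$.

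**Lemma 3.6 (Matching).** *Let $\psi,\psi'$ be configurations, possibly for different liquids.*

*(a) If they agree on $A_1A_2$, a matching exists. It can be chosen equivariant up to a character of $G$.*

*(b) Suppose they agree on a finite set $X\subset M_2$. Apply matchings to some holes whose shells $A_1A_2$ lie in $X$. Then the states agree on the union of $X$ and those cores.*

*Proof.* (a) Let $O$ be everything beyond $A_2$. Purity and Lemma 3.5(a) give
$$S(A_1)=S(E)+S(EA_1),\quad S(A_2)=S(EA_1)+S(O),\quad S(A_1A_2)=S(E)+S(O).$$
Here the entropy of an infinite system is that of its finite complement. These equations determine $S(O)$ from the state on $A_1A_2$. Hence $S(O)=S(O')$.

In $\psi$, the system $A_1$ purifies the product state on $E$ and $A_2O$. So its support factors as $I\otimes J$, with $\psi=\psi_{EI}\otimes\psi_{JA_2O}$ and both factors pure.

Use the same factorization for $\psi'$. Since $E'I$ is uncorrelated with $O'$,
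$$S(E'I)+S(O')=S(JA_2)=S(O).$$
Thus $\psi'_{E'I}$ is pure. Both states purify $\psi_I$, so a matching exists, and it is unique on the support up to a phase. Conjugating it by an element of $G$ gives another matching. The resulting phases form a character.

(b) At each of these holes the pure factors on $EI$ and $E'I$ split off, and the matching identifies them. The remaining factors are determined by the state on $X$. ∎

## 4 One ball determines the phase

The plan is to deform the identity immersion until its image lies in one ball. Far from that ball this takes many steps. We therefore keep halving the spacing of the holes, which makes the total distance traveled by information finite.

### 4.1 A self-similar family of immersions

**Lemma 4.1.** *There are $\varepsilon>0$ and smooth families $g_t,e_t$, for $0\le t\le1$, with the following properties.*

1. *Each $g_t:\mathbb R^d\setminus\mathbb Z^d\to\mathbb R^d$ is a $2\mathbb Z^d$-periodic immersion. The map $g_1$ is $\mathbb Z^d$-periodic, and $g_0(z)=g_1(z/2)$.*
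2. *The matrices $Dg_t+\varepsilon A$ with $\|A\|\le1$ have uniformly bounded inverses on $M_{1/4}$.*
3. *Each $e_t$ is $\mathbb Z^d$-periodic, with $e_0=0$ and $e_1=g_1$. The map $\varepsilon z+e_t(z)$ is an immersion on $M_{1/4}$.*

*Proof.* By (T3), the punctured torus has an immersion $g_1$ into $\mathbb R^d$ whose derivative is homotopic to the constant identity matrix. On $(\mathbb R^d\setminus\mathbb Z^d)/2\mathbb Z^d$, the derivatives of $g_1(z/2)$ and $g_1(z)$ are both homotopic to that constant. So (T3) gives $g_t$. Compactness then gives $\varepsilon$.

The maps $z$ and $z+g_1(z)/\varepsilon$ are homotopic immersions of $M_{1/4}/\mathbb Z^d$ into the torus. Their derivatives are homotopic too, because $Dg_1+t\varepsilon I$ is invertible for $0\le t\le1$. Apply (T3), lift the regular homotopy to $\mathbb R^d$, and multiply by $\varepsilon$. A translation corrects the endpoint of the lift if necessary. ∎

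Choose a smooth convex function $\eta$ with $\eta(s)=0$ for $s\le-1$ and $\eta(s)-\eta(-s)=s$. For $\tau\ge0$ define
$$u_\tau(y)_i=\eta(y_i-\tau)-\eta(-y_i-\tau).$$
Then $u_0(y)=y$ and $\|Du_\tau\|\le1$. Moreover $u_\tau(y)=0$ when $|y|_\infty\le\tau-1$. All derivatives of positive order in $(\tau,y)$ are bounded.

Put $\tau_n=2^{n/2}-1$. In stage $n$ we write $y=2^{-n}z$.

- **Stage $0$** follows $f=\varepsilon z+e_t(z)$, for $t$ from $0$ to $1$. Here $\tau=0$.
- **Stage $n\ge1$** follows $f=g_t(z)+\varepsilon u_\tau(y)$. First $t$ runs from $0$ to $1$ with $\tau=\tau_{n-1}$. Then $\tau$ increases to $\tau_n$.

The end of one stage is the start of the next, once the coordinate $z$ is doubled. Let $\mathfrak F$ consist of all these maps plus arbitrary constant vectors. It has the uniform bounds of Section 3.2. Fix $\lambda$ accordingly. It depends only on $d$.

### 4.2 The refinement process

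There is $\delta>0$ with the following property. If $f,f'\in\mathfrak F$ are $\delta$-close in $C^1$, there is a unique map $\theta:M_{1.2}\to M_1$ near the identity with $f\circ\theta=f'$. It is an embedding that identifies sites and balls. We choose $\delta$ so that $\theta$ changes radii by less than $0.05$.

Configurations $\psi,\psi'$ over $f,f'$ are *compatible* if $\psi'=\theta^*\psi$ on $M_2$. By Lemma 3.5(b), it suffices to check this on $M_7$.

We now build configurations $\psi_0,\psi_1,\dots$ along the stages, using three kinds of step.

*Start.* Take $\omega$ itself, with $F=\lambda\varepsilon z$. Assign the sites outside $M_1$ to the reservoirs. The holes are sealed by Lemma 3.5(c).

*Move.* To pass from $f$ to a $\delta$-close $f'$, keep the sites of $\theta(M_5)$ and relocate them by $\theta^{-1}$. Assign the other sites to the reservoirs. Apply equivariant dilations of (E), adding the environments to the reservoirs. The old seal across $(7,8)$ survives, so the result is a configuration. Stage $n$ needs at most $C2^{n/2}$ moves.

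*Doubling.* Between stages, double $z$, keep the new $M_5$, and apply (E) in the same way. An old hole was sealed across $(3.5,4.5)$, which becomes $(7,9)$. A new hole is sealed across $(7,9)$ by Lemma 3.5(c). Since (E) acts within radius $6$, the result is again a configuration.

We place each active site at the physical position $x=\lambda\varepsilon y$. Discarded sites stay where they are, and environments are placed at their holes. Each step is then a circuit of isometric gates. No gate ever acts on a system that belongs to the core of an earlier configuration.

The gates of stage $n$ have diameter at most $C2^{-n}$ in the coordinate $y$. So every chain of gates in the entire process has $y$-diameter at most
$$\Delta=C\sum_{n\ge0}2^{n/2}\,2^{-n}<\infty.\tag{4.1}$$

**Lemma 4.2 (Forgetting).** *For every $R$ there is $R'$ such that the following holds. Suppose $\tau\ge|y_0|_\infty+1$ at step $k$. Then the restriction of $\psi_k$ to $M_2\cap\{|y-y_0|\le R\}$ is the same for all 1-liquids that agree on the ball of radius $\lambda R'$ about the origin.*

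*Proof.* For $0\le\kappa\le1$, run the process with the translated maps
$$f^\kappa=f-\kappa\varepsilon u_\tau(y_0),$$
starting from the pullback of $\omega$ by $\lambda\varepsilon(z-\kappa y_0)$. Since $\partial_\tau u_\tau$ is bounded, one subdivision into moves serves for all $\kappa$ and $y_0$.

Take $\kappa$ and $\kappa'$ sufficiently close. Their initial configurations are compatible. Compatibility persists at every step, because on $M_7$ a step only restricts and relocates sites, and the maps $\theta$ compose by uniqueness.

At step $k$ we have $u_\tau(y_0)=0$, so all the $f^\kappa$ coincide. Hence $\psi_k$, restricted to $M_2$, does not depend on $\kappa$.

Compute it with $\kappa=1$. By (4.1), only the sites and gates in $|y-y_0|\le R+\Delta+1$ matter. There $|u_\tau(y)-u_\tau(y_0)|\le R+\Delta+1$, while $g_t$ and $e_t$ are bounded. Thus $\lambda f^1$ takes its values in a fixed ball about the origin at all times. Both the initial state and the channels depend only on $\omega$ in that ball. ∎

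### 4.3 Comparing two liquids

*Proof of Theorem 1.1.* Rescale to $r=1$ and center the given ball at the origin. Let $R$ be a sufficiently large multiple of $\Delta+d$. Assume the ball is large enough for Lemma 4.2, and that it contains every $\lambda g_t(M_{1/2})$. Distances below are measured in $y$.

Run the process for both liquids, obtaining $\psi^1_k$ and $\psi^2_k$. Where $u_\tau$ vanishes, the immersion takes values in the common ball. There we use identical gates for the two processes, and call them *common*.

*Step 1: match the cores.* Partition space into unit cubes $Q$. Choose a step $k(Q)$ at which $u_\tau$ vanishes on $Q^{+2R}$.

By Lemmas 4.2 and 3.6(a), every hole present in $Q$ at that step has a matching. Later gates never touch its core, so they commute with the matching. For holes created later in $Q$, use the identity. Let $V$ be this locally finite family of maps.

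These maps are still matchings at all later steps. Indeed, the later core and shell $A_1$ of a hole consist of its old core, if any, and of systems that common gates produce from nearby sites of the old $M_2$. The two states agree jointly on these inputs, by Lemmas 4.2 and 3.6(b).

Apply those two lemmas again at a late step $k$. They show that on any given ball of radius $R-2$, the states $V\psi^1_k$ and $\psi^2_k$ agree for all large $k$, reservoirs included.

*Step 2: cancel the common gates.* For every $Q$, take the gates within distance $1$ of $Q$ up to step $k(Q)$. Close this collection under taking predecessors in either process, with common gates identified.

By (4.1) the collection is locally finite. So it defines circuits $U_1,U_2$ of range $\Delta$. All the omitted gates are common.

The omitted gates are isometries, so they can be undone locally, with a loss of at most $\Delta$ in radius. Hence $VU_1\omega_1$ and $U_2\omega_2$ agree on every ball of radius $R/2$.

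The applicability of a gate is a local condition, so the reverse of $U_2$ can be applied to $VU_1\omega_1$. The result agrees with $\omega_2$ on every ball of radius $R/4$. It is therefore valid everywhere, and it equals $\omega_2$ by Lemma 3.2(a).

*Step 3: remove the characters.* Each matching becomes equivariant when a one-dimensional site is added to its output. Combine these sites within each unit cube. Along each row of cubes, write the resulting characters as $\chi_i=\xi_i\xi_{i-1}^{-1}$. Split the sites accordingly and annihilate neighboring pairs. This is a circuit of bounded range.

All the ranges used depend only on $d$. ∎

**Remark 4.3.** Suppose the logarithm of the Hilbert space dimension in each unit ball is uniformly bounded. Near $x$ we use only the stages with $2^{n/2}\le C(1+|x|)$. So the logarithm of the ancilla dimension near $x$ is $O((1+|x|)^{2d+1})$.

### 4.4 Walls, boundaries and coarse-graining

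Following [3], we regard a boundary phase as living on a collar of the boundary.

**Definition 4.4.** A *boundary* of width $w$ for an $r$-liquid $\omega$ is any state of a spin system in $\{x_d\le0\}$ that agrees with $\omega$ on $\{x_d<-w\}$. It need not be gapped or pure.

Two boundaries are *equivalent* if a circuit of some range $\rho$ brings them into agreement on the collar $\{x_d>-w-C(r+\rho)\}$. Here $C$ is a sufficiently large constant.

*Proof of Theorem 1.2.* A transparent wall shares arbitrarily large balls with both liquids. So Theorem 1.1 puts them in the same phase.

Conversely, suppose a circuit carries $\omega_1$ to $\omega_2$. Apply only the gates meeting $\{x_d>0\}$ and their causal past. The result is a liquid by Lemma 2.5, and it is a transparent wall.

For equivalent boundaries, choose a ball in the collar, deeper than $w+\rho$, whose radius is large enough for Theorem 1.1 at scale $r+4\rho$. Apply to $\omega_1$ the gates meeting this ball and their causal past. This gives an $(r+4\rho)$-liquid that agrees with $\omega_2$ on the ball. Theorem 1.1 finishes the proof. ∎

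Invariance under coarse-graining is often taken as the definition of a quantum liquid [16, 17]. Here it is a consequence.

**Corollary 4.5.** *Let $A$ be a rotation composed with a dilation. Every liquid $\omega$ is in the same phase as the state $A_*\omega$ obtained by moving its sites with $A$.*

*Proof.* The proof of Theorem 1.1 uses (2.1) only through Lemma 3.1. It therefore needs only $\tfrac34$-Lipschitz fronts that differ inside a ball of radius $\ell r$.

Choose a smooth path $A(t)$ of similarities, equal to $1$ for $t\le1$ and to $A$ for $t\ge2$. For small $\kappa$, the map $\varphi(x)=A(\kappa\log|x|)x$ is a diffeomorphism. On each ball of a given radius it is $C^1$-close to a similarity.

Hence $\varphi_*\omega$ satisfies this restricted axiom at scale $2r\max_t\|A(t)\|$. It agrees with $\omega$ on a large ball about the origin, and with $A_*\omega$ far away. Apply Theorem 1.1 twice. ∎

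## 5 Boundary algebras of bootstrap states

### 5.1 Bootstrap states are liquids

Give $\mathbb Z^d$ its standard triangulation. The neighbors of $v$ are the points $v\pm\sum_{i\in I}\mathbf e_i$ with $I\ne\emptyset$, and the hyperplanes $x_d=k$ are subcomplexes. Each vertex stands for a coarse-grained cell. For $d=2$ these are the usual hexagonal cells.

A partition $B\sqcup D$ of the neighbors of $v$ is *monotone* if there is a function $f$ on the star of $v$ with these properties:

- $f$ is affine on simplices;
- $f$ is strictly increasing in some fixed direction;
- $f<f(v)$ on $B$, and $f>f(v)$ on $D$.

Such a partition cuts the shell around $v$ into two hemispheres.

**Definition 5.1.** A *bootstrap state* is a pure $G$-invariant state on $\mathbb Z^d$ such that
$$S(Bv)+S(vD)-S(B)-S(D)=0\tag{5.1}$$
for every vertex $v$ and every monotone partition.

This is axiom A1 of [8, 9], required only for these partitions.

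By purity, (5.1) says that $I(v:O|B)=0$, where $O$ is the complement of $BvD$. So (T2) gives a channel that *adds* $v$ from $B$, jointly with $O$.

Let $V_a\in\mathcal A(Bv)$ be the Kraus operators of the channel "discard $v$, then add it from $B$". This channel leaves the state outside $D$ unchanged. Hence there is a channel $\{W_a\}$ on $D$ with
$$V_a\Omega=W_a\Omega,\tag{5.2}$$
where $\Omega$ is the GNS vector.

**Proposition 5.2.** *Every bootstrap state is a $C$-liquid.*

*Proof.* Let $\beta\le\beta'$ define $K\subset K'$. Mollify both functions at a large fixed scale $m$ and subtract $m$. This gives $\gamma_0\le\gamma_1$, with Hessians of size $O(1/m)$, such that $\gamma_0\le\beta$ and $\gamma_1\ge\beta'-2m$.

Interpolate linearly to obtain $\gamma_t$, and put $f_t(x)=n\cdot x-\gamma_t(\pi x)$. For large $m$, the piecewise affine interpolation of $f_t$ increases along $n$.

Discard the sites of $Z$ above the graph of $\gamma_0$. Then add each vertex when $\gamma_t$ passes it, breaking ties by a small perturbation of $f_t$. At each addition the present and absent neighbors form a monotone partition. Every addition occurs within distance $Cm$ of $K'\setminus K$. ∎

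We call this procedure a *sweep*.

### 5.2 The boundary algebra

Let $H_-=\{x_d\le0\}$ and $H_+=\{x_d\ge1\}$. A set has *depth* at most $m$ if it lies in $\{x_d\ge-m\}$. For finite $X\subset H_-$, let $P_X$ be the support projection of $\omega_X$. On the GNS space $\mathcal H$, put
$$p=\inf_XP_X.$$
The vectors of $p\mathcal H$ have no excitations in $H_-$. They include $\mathcal A(H_+)\Omega$. A local operator in $\mathcal A(H_-)$ that annihilates $\Omega$ also annihilates $p\mathcal H$.

The following definition adapts that of [5].

**Definition 5.3.** For a cube $Q$ centered on the hyperplane $x_d=0$, let
$$\mathfrak B(Q)=\{ap:\ a\in\mathcal A(Q\cap H_-),\ [a,p]=0\}.$$
The *boundary algebra* $\mathfrak B$ is the union of these finite-dimensional algebras.

An *isomorphism* of boundary algebras is a $G$-equivariant $*$-isomorphism $\alpha:\mathfrak B_1\to\mathfrak B_2$ of bounded spread. This means that for some $\rho$, both $\alpha$ and $\alpha^{-1}$ enlarge the supporting cube by at most $\rho$ on each side.

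No compatibility with the states is required.

### 5.3 Properties of the boundary algebra

A finite set $Y\subset H_-$ is *upward closed* if, together with each vertex, it contains all of its neighbors in $H_-$ that have larger $x_d$. The upward closure of a set of depth $m$ lies within distance $Cm$ of that set.

An upward closed set can be *refilled*: add its vertices layer by layer from below, in any order within a layer. Each partition is monotone, because we may take $f$ to be a small perturbation of $x_d$.

Call a vector *clean off* $Y$ if it is fixed by every $P_X$ with $X\subset H_-\setminus Y$.

**Lemma 5.4 (Repair).**

*(a) Suppose a vector is clean off an upward closed set $Y$. Every Kraus operator of the channel that discards and refills $Y$ sends it into $p\mathcal H$.*

*(b) Suppose a vector is clean off $N$ and also clean off $D$, where $N,D\subset H_-$ are finite and have depth at most $m\ge1$. Then it is clean off an upward closed set $Y\subset N^{+Cm}\cap D^{+Cm}$ of depth at most $m$. The set $Y$ depends only on $N$ and $D$.*

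*Proof.* (a) On each finite set $X\setminus Y$, the input is dominated by a multiple of $\omega$. So for large $X$ the output is dominated by a multiple of $\omega_X$.

(b) Let $\bar N$ be the upward closure of $N$. Let $Y$ be the upward closure of the vertices of $\bar N$ that lie in $D$ or are adjacent to it.

Starting from $H_-\setminus\bar N$, adjoin the vertices of $\bar N\setminus Y$ layer by layer. At each step (T2) gives $P_{Xv}=P_XP_{Bv}$, for every finite set $X\supset B$ of present vertices. The projection $P_{Bv}$ fixes our vector, because $Bv$ avoids $D$. ∎

**Lemma 5.5 (Local generation).** *Let $X\subset H_-$ be finite, of depth at most $m\ge1$. Then $p\mathcal A(X)p$ lies in the algebra generated by the $\mathfrak B(Q)$, where $Q$ ranges over the cubes of side $C$ within distance $Cm$ of $X$.*

*Proof.* Replace $X$ by its upward closure $Y$.

*Step 1: compressions have local representatives.* Let $B$ be the set of neighbors of $Y$ in $H_-\setminus Y$. Refilling shows that $I(Y:T|B)=0$ for every finite $T\subset H_-\setminus(Y\cup B)$.

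By (T2), $P_{YBT}=\bigoplus_iP_i'\otimes P_i''$, with $P_i'$ acting on $YB_i'$. For $a\in\mathcal A(Y)$, put
$$a_T=\bigoplus_iP_i'aP_i'\otimes1\in\mathcal A(YB).$$
This operator commutes with $P_{YBT}$, has the same compression as $a$, and has norm at most $\|a\|$. Let $T$ grow and take a limit point $a'$. Then $a'\in\mathcal A(YB)$, $[a',p]=0$ and $pap=a'p$.

In particular, suppose $v_d=0$. Then the compression of any operator on $v$ and its neighbors in $H_-$ lies in $\mathfrak B(Q_v)$, where $Q_v$ is the cube of side $C$ about $v$.

*Step 2: one addition.* We claim that the operators in (5.2) satisfy
$$V_ap\in\operatorname{span}\,\mathcal A(D\cap H_-)\,\mathfrak B(Q_v).\tag{5.3}$$
When $v_d<0$, we read $\mathfrak B(Q_v)$ as $\mathbb Cp$, and the claim follows directly from (5.2).

Suppose $v_d=0$. Choose a basis $w_j$ of $\mathcal A(D\cap H_-)$, and define $\Gamma((\xi_j))=\sum_jw_j\xi_j$ for $\xi_j\in p\mathcal H$. By Step 1, $\Gamma^*\Gamma$ is a matrix over the finite-dimensional algebra $\mathfrak B(Q_v)$. The same holds for its pseudo-inverse and for $\Gamma^*V_ap$.

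The vector $V_a\Omega=W_a\Omega$ lies in the range of $\Gamma$. Therefore
$$V_a\Omega=\Gamma(\Gamma^*\Gamma)^+\Gamma^*V_a\Omega=\sum_jw_jb_j\Omega,\qquad b_j\in\mathfrak B(Q_v).$$
This is an identity between local operators in $H_-$, so it holds on all of $p\mathcal H$. That proves (5.3).

*Step 3: the whole set.* Let $V$ be a product of the Kraus operators that refill $Y$. Each factor discards its own vertex and commutes with operators on the vertices still absent. By (5.3) and induction, $Vap$ lies in the algebra generated by the $\mathfrak B(Q_v)$ with $v\in Y$, for every $a\in\mathcal A(Y)$. Finally,
$$pap=\sum_V(Vp)^*(Vap).\qquad∎$$

## 6 Bulk-boundary correspondence

Let $\omega_1,\omega_2$ be bootstrap states, and let $\alpha:\mathfrak B_1\to\mathfrak B_2$ have spread $\rho\ge1$. We use $\alpha$ to glue the lower half of $\omega_1$ to the upper half of $\omega_2$. We then show that the seam is transparent.

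### 6.1 The glued state

For local $a\in\mathcal A_1(H_-)$ and $b\in\mathcal A_2(H_+)$, define
$$\nu(a\otimes b)=\langle\Omega_2,\ \alpha(p_1ap_1)\,b\,\Omega_2\rangle.\tag{6.1}$$
This makes sense by Lemma 5.5. The map $a\mapsto\alpha(p_1ap_1)$ is unital and completely positive on $p_2\mathcal H_2$, and its range commutes with $\mathcal A_2(H_+)$. So $\nu$ is a $G$-invariant state. Let $\Omega_\nu$ be its GNS vector.

The state $\nu$ agrees with $\omega_2$ on $H_+$. Suppose $a$ is supported in a large ball whose double lies in $H_-$. Then Lemma 3.2(b) and purity give $p_1ap_1=\omega_1(a)p_1$. So $\nu$ also agrees with $\omega_1$ on arbitrarily large balls.

For $i=1,2$, consider finite sums $x_i$ of local operators $a\otimes b$, with $a\in\mathcal A_i(H_-)$ commuting with $p_i$ and $b\in\mathcal A_2(H_+)$. Say that $x_1$ and $x_2$ *correspond* if
$$(\alpha\otimes\mathrm{id})(x_1p_1)=x_2p_2.$$
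Correspondence respects sums, products and adjoints. By (6.1),
$$\|x_1\Omega_\nu\|=\|x_2\Omega_2\|.\tag{6.2}$$
Thus vector identities among such operators pass between $\nu$ and $\omega_2$.

Now let $x$ be an operator in either system, supported in a set of depth at most $m$. By Lemma 5.5, its compression by $p_i$ is represented in both systems by corresponding operators. These are supported within distance $C(m+\rho)$ of that set, and they involve no new sites of $H_+$. We call them the *transfers* of $x$.

### 6.2 Transparency of the seam

**Proposition 6.1.** *The state $\nu$ satisfies (2.1) with $r=C\rho$. The identity holds jointly with everything that commutes with $\mathcal A(Z)$ in the GNS representation.*

*Proof.* *Step 0: it suffices to treat $n_d\ge0$.* Suppose recovery holds for $K\subset K'$ with direction $n$. Dilate the channel and compare the resulting vector with $\Omega_\nu$. They purify the same state on $(K'-rn)\cap Z$ and the commutant of $\mathcal A(Z)$. So they differ by an isometry acting on $Z\setminus(K'-rn)$.

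After the environment is traced out, this isometry recovers $Z\setminus K$ from $Z\setminus(K'-rn)$. Shifting the fronts, we obtain recovery in direction $-n$ at scale $2r+1$.

Assume therefore that $n_d\ge0$. Take $\gamma_0,\gamma_1$ as in Proposition 5.2, and set
$$K_t=\{n\cdot x<\gamma_0+t\},\qquad K_t'=\{n\cdot x<\gamma_1+t\},\qquad A=K_0'\setminus K_0.$$
Choose integers $1\ll c_0\ll c_1\ll c_2\ll c_3\ll r$. Each is a multiple of $\rho$, with ratios depending only on $d$.

Since $n_d\ge0$, adding a positive multiple of $\max(x_d-k,0)$ or $\min(x_d-k,0)$ to $f_t$ preserves monotonicity along $n$. This allows two restricted sweeps:

- a sweep of the vertices with $x_d\le k$, with their neighbors above that level absent;
- a sweep of the vertices with $x_d\ge k$, with their neighbors below that level present.

*Step 1: recover the interior of the lower half.* Inside $Z$, keep the sites with $x_d\le-1$ that lie in $K_0$. Keep the sites with $x_d\ge0$ that lie in $K_{-c_0}$.

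Add a smooth bump of height and transition width $O(c_3)$ to $\gamma_1$, so that the region below it contains $A^{+c_3}$. Sweep to this larger region, adding only vertices with $x_d\le-1$.

The identities (5.2) for these vertices involve only $\mathcal A_1(H_-)$. So they hold for $\Omega_\nu$, by (6.1). We have thus recovered $\nu$ exactly on an enlarged set, whose sites in $Z$ we call *available*. The effect of any further channel on the available sites can be computed in the state $\nu$ itself.

*Step 2: refill the top layer.* Let
$$Y=\{x_d=0\}\cap\bigl(A^{+c_3/2}\setminus K_{-c_0}\bigr).$$
Discard and refill $Y$ with the channels of $\omega_1$. First add the vertices within distance $c_2$ of $A$, by a channel $\mathcal R'$. Then add the others, by a channel $\mathcal R''$. The channel $\mathcal R'$ needs only available sites. The channel $\mathcal R''$ is used only in the analysis.

Let $R_a$ be the Kraus operators of $\mathcal R''\mathcal R'$. By Lemma 5.4(a), they map $p_1\mathcal H_1$ into itself. Their transfers $\tilde R_a$ to the second system are supported in $Y^{+c_1}$, and $\sum_a\tilde R_a^*\tilde R_ap_2=p_2$.

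So the vectors $\tilde R_a\Omega_2$ lie in $p_2\mathcal H_2$, and their mixture agrees with $\omega_2$ outside $Y^{+c_1}$. The missing sites have been traded for an error in the boundary algebra.

*Step 3: correct that error in the second system.* Using the channels of $\omega_2$, sweep from $K_{-3c_1}$ to $K'_{-3c_1}$. Replace only the vertices with $x_d\ge-c_1$, discarding each old copy.

This channel is supported in a set $N\subset A^{+4c_1}$ of depth at most $c_1+1$. Applied to the mixture from Step 2, it restores $\omega_2$ outside
$$D=\{x_d\ge-c_1\}\cap\bigl(A^{+c_3}\setminus K'_{-3c_1}\bigr).$$

Each resulting vector is clean off $N\cap H_-$, and also clean off $D\cap H_-$. By Lemma 5.4, a further refill returns all these vectors to $p_2\mathcal H_2$. That refill acts within distance $Cc_1$ of both $N$ and $D$.

Let $T_b$ be the Kraus operators of the sweep followed by this refill. By uniqueness of purifications,
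$$T_b\tilde R_a\Omega_2=W_{ab}\Omega_2\in p_2\mathcal H_2,\tag{6.3}$$
where $\{W_{ab}\}$ is a channel on $D^{+Cc_1}$. All the supports involved have depth $O(c_1)$.

*Step 4: transfer the correction back.* Because the vectors in (6.3) lie in $p_2\mathcal H_2$, we may compress $T_b$ and $W_{ab}$ by $p_2$. This preserves (6.3). It also preserves the normalization of each family on the vectors to which it is applied.

Let $\hat T_b$ and $\hat W_{ab}$ be their transfers to the glued system. By (6.2),
$$\hat T_bR_a\Omega_\nu=\hat W_{ab}\Omega_\nu,\qquad \sum_{a,b}\hat W_{ab}^*\hat W_{ab}\Omega_\nu=\Omega_\nu,\qquad \sum_b\hat T_b^*\hat T_bR_a\Omega_\nu=R_a\Omega_\nu.$$

Restrict the $\hat T_b$ to the eigenspace where $\sum_b\hat T_b^*\hat T_b=1$, and complete them to a channel $\mathcal T$. By the third identity, this does not change their action on the vectors $R_a\Omega_\nu$. The first two identities show that $\mathcal T\mathcal R''\mathcal R'$ leaves $\nu$ unchanged outside $D^{+Cc_1}$, jointly with the commutant.

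In $H_-$, the channel $\mathcal T$ acts within distance $Cc_1\ll c_2$ of $A$. Every site there is present after $\mathcal R'$. In $H_+$, it reads only sites of $K_{-3c_1}$, since the old copies of the swept vertices are simply discarded. Hence $\mathcal T\mathcal R'$ can be performed on the available sites.

Finally, $\mathcal R''$ commutes with $\mathcal T$, because their supports are disjoint. Both the support of $\mathcal R''$ and the set $D^{+Cc_1}$ lie in $Z\setminus(K'-rn)$. So $\mathcal R''$ may be omitted. Step 1, followed by $\mathcal T\mathcal R'$ and a partial trace, is the required recovery channel. ∎

**Proposition 6.2.** *The state $\nu$ is pure, and hence is a liquid.*

*Proof.* Let $y\ge0$ lie in the commutant of its GNS representation, with $\langle\Omega_\nu,y\Omega_\nu\rangle=1$. Put $\sigma=\langle\Omega_\nu,y\,\cdot\,\Omega_\nu\rangle$.

The state $\nu$ agrees with $\omega_2$ on $H_+$. By Lemma 3.2(b), a large ball deep in $H_+$ is uncorrelated with $y$. So $\sigma=\nu$ on that ball.

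By Proposition 6.1, $\sigma$ and $\nu$ satisfy (2.1) with the same channels. Advancing spheres outward as in Lemma 3.1 gives $\sigma=\nu$ everywhere. Thus the commutant is trivial. ∎

### 6.3 The correspondence

*Proof of Theorem 1.3.* The states $\omega_1$, $\nu$ and $\omega_2$ are $C\rho$-liquids, by Propositions 5.2 and 6.2. The state $\nu$ shares arbitrarily large balls with each of the other two. Two applications of Theorem 1.1 give a symmetric circuit of range $C\rho$ from $\omega_1$ to $\omega_2$. ∎

**Remark 6.3.** In topological holography, a boundary algebra is read as the algebra of symmetric operators of a system in one lower dimension. The fusion spin chains of [1, 5] are the basic example. In this language, Theorem 1.3 says that such an algebra determines at most one bulk phase among bootstrap states, in every dimension.

The converse would need a notion of stable isomorphism, since adding entangled pairs across the cut changes $\mathfrak B$ without changing the phase. We leave this open, together with the extension to approximate recovery.
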